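# A one-commutator proof of the Lascoux–Thibon vertex operator formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lascoux and Thibon showed that the zero mode of a vertex operator implements multiplication by the power sums of the Jucys–Murphy elements in the class algebras of all symmetric groups. We give a short, self-contained proof that uses no characters, Schur functions or fermions. Its one substantial calculation is a commutator, evaluated by the chain rule and a geometric sum. The same commutator gives the action of $\mathcal W_{1+\infty}$.

## 1. Introduction

### The theorem

Let $\Lambda=\mathbb C[p_1,p_2,\dots]$, graded by $\deg p_k=k$. The linear map $\mathrm{ch}_n:\mathbb CS_n\to\Lambda_n$ sends a permutation of cycle type $\mu$ to $p_\mu=p_{\mu_1}p_{\mu_2}\cdots$. It identifies the centre of $\mathbb CS_n$ with $\Lambda_n$.

The Jucys–Murphy elements are $\xi_i=\sum_{a<i}(a,i)$. Their power sums are central [J]; a proof is recalled at the end of §2. Multiplication by $\xi_1^j+\dots+\xi_n^j$ in the centres, for all $n$ at once, therefore defines an operator $D_j$ on $\Lambda$. In particular, $D_0$ is the degree operator. Put $q=e^t$ and

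$$
T(t)=\sum_{j\ge0}D_j\frac{t^j}{j!},
$$

$$
\Gamma(z)=\exp\Big(\sum_{k\ge1}(q^k-1)\frac{p_kz^k}{k}\Big)\exp\Big(\sum_{k\ge1}(1-q^{-k})z^{-k}\frac{\partial}{\partial p_k}\Big)=\sum_{k\in\mathbb Z}\Gamma_kz^{-k}.
$$

**Theorem 1** (Lascoux–Thibon [LT, Proposition 3.3]).

$$
T(t)=\frac{\Gamma_0-1}{(q-1)(1-q^{-1})}.
$$

Expanding the two exponentials gives the form stated in [LT]. In their notation, multiplication by $\sum_i(q^{\xi_i}-1)$ is

$$
\frac q{(q-1)^2}\sum_{m\ge1}q^{-m}\,h_m((q-1)A)\,D_{h_m((q-1)A)}-D_0 .
$$

### Previous proofs

The proofs of Theorem 1 that I know follow one of two routes.

**Diagonalisation.** Lascoux and Thibon use the Jucys–Murphy theorem on contents and Frobenius's character formula to diagonalise $T$ on Schur functions. They build a $q$-difference operator with the same eigenvalues and convert it to power sums using the Cauchy kernel.

The shortest version of this route quotes the eigenvalues of $\Gamma_0$ on Schur functions. These come from the vertex form of Macdonald's operator [GH] or from the boson–fermion correspondence [K, Ch. 14]. The remaining deduction takes a few lines, but the work lies in the three quoted theorems. Ruzza and Yang [RY, Appendix A] also compare eigenvalues, and Thibon's 2026 account [T, §2] presents the formula this way.

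**Fermions.** Wang [W] gave a different proof, valid for wreath products. It combines a commutator relation in the group algebra with the boson–fermion correspondence and the fermionic realisation of $\mathcal W_{1+\infty}$. He notes that the direct method used for Hilbert schemes does not carry over, because it needs an Euler class of square zero.

Two related results should be mentioned. The class expansion of $\sum_i\xi_i^j$, which is Theorem 1 applied to the vectors $p_1^n$, can be recovered from recurrences of Lassalle [La], proved combinatorially by Féray [F]. The $\mathcal W_{1+\infty}$ action also arises from the trace of the Heisenberg category [CLLS, KLM].

### What is new

The contribution is the proof. To my knowledge, it is the first proof of the full operator formula that uses neither Schur functions nor fermions. It relies on no outside theorem, and it takes place entirely in $\mathbb CS_n$ and the polynomial ring $\Lambda$.

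Three elementary properties characterise $T$ (Lemma A). One is trivial for the vertex operator. The other two are the cases $m=0$ and $m=1$ of a single identity, $[\Delta,\mathcal E_m]=m\,\mathcal E_m'$ (Lemma B).

Both lemmas have antecedents. The idea of Lemma A is Lehn's [Le]. It was brought to symmetric groups in [LS] and to Jucys–Murphy elements in [QW, W]. Lemma B is known in fermionic form [OP]. Up to normalisation, it is also the recursion for the dispersionless quantum KdV densities, which Buryak and Rossi [BR] check by a coefficient computation.

The simplification is that a direct proof of Lemma B replaces all the representation theory in the first route and all the fermionic theory in the second. The $\mathcal W_{1+\infty}$ relations, an input for Wang, become a corollary. Section 3 derives them, together with the result of [LT] on normalised conjugacy classes.

## 2. Proof of Theorem 1

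For $k>0$, let $p_k$ also denote multiplication by $p_k$. Put $p_{-k}=k\,\partial/\partial p_k$ and $p_0=0$, so that $p_k$ has degree $k$ for every $k\in\mathbb Z$. A prime denotes $d/dt$. The cut-and-join operator is

$$
\Delta=\frac12\sum_{i,j>0}\big(p_ip_jp_{-i-j}+p_{i+j}p_{-i}p_{-j}\big).
$$

### The group algebra

**Lemma A.** $T$ is the only power series $U(t)$ with coefficients in $\operatorname{End}\Lambda$ such that

- (a) $U$ kills the constant polynomial $1$;
- (b) $[\Delta,U]=0$;
- (c) $X=[U,p_1]$ satisfies $X(0)=p_1$ and $X'=[\Delta,X]$.

*Proof.* Averaging $u\in\mathbb CS_n$ over conjugation does not change $\mathrm{ch}_n(cu)$ when $c$ is central. So for every $u$, central or not,

$$
T\,\mathrm{ch}_n(u)=\mathrm{ch}_n\big((e^{t\xi_1}+\dots+e^{t\xi_n})u\big).\tag{1}
$$

In particular, $D_1$ multiplies by the sum $K_n=\xi_1+\dots+\xi_n$ of all transpositions. Two cycles of a permutation $\sigma$, of lengths $i$ and $j$, are joined by $ij$ transpositions. A cycle of length $i+j$ is cut into lengths $i$ and $j$ by $(a,\sigma^ia)$, for each of its $i+j$ points $a$. Summing over ordered pairs counts each transposition twice. Hence $D_1=\Delta$, as observed by Goulden [G].

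For $U=T$, property (a) is the case $n=0$ of (1), and (b) holds because central elements commute. For $u\in\mathbb CS_n\subset\mathbb CS_{n+1}$ we have $p_1\mathrm{ch}_n(u)=\mathrm{ch}_{n+1}(u)$. So (1) gives

$$
X\,\mathrm{ch}_n(u)=\mathrm{ch}_{n+1}(e^{t\xi_{n+1}}u),\qquad
[\Delta,X]\,\mathrm{ch}_n(u)=\mathrm{ch}_{n+1}\big(e^{t\xi_{n+1}}(K_{n+1}-K_n)u\big).
$$

Since $K_{n+1}-K_n=\xi_{n+1}$, this proves (c).

For uniqueness, note that (c) determines $X$. The difference of two solutions therefore commutes with both $p_1$ and $\Delta$. Now

$$
[\Delta,p_1]=\sum_{j>0}p_{j+1}p_{-j},\qquad\text{so}\qquad[[\Delta,p_1],p_k]=kp_{k+1}\quad(k>0).
$$

By induction, the difference commutes with every $p_k$, $k>0$. It kills $1$, so it is zero. ∎

### The vertex operator

Put $s_k=2\sinh(kt/2)$ for $k\in\mathbb Z$. Replacing $z$ by $q^{-1/2}z$ leaves $\Gamma_0$ unchanged and turns both $q^k-1$ and $1-q^{-k}$ into $s_k$. The variable $z$ only records the degree, so we drop it and write

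$$
V=V^+V^-,\qquad V^{\pm}=\exp\sum_{k>0}\frac{s_k}{k}\,p_{\pm k}.
$$

Let $V_m$ be the component of degree $m$, so that $V_0=\Gamma_0$, and put

$$
\mathcal E_m(t)=V_m/s_1 .
$$

Identities involving $V$ are read one degree at a time. All sums are then finite on any given polynomial. Since $V=1+t\sum_kp_k+O(t^2)$, we have $V_0=1+O(t^2)$, and $\mathcal E_m(0)=p_m$ for $m\neq0$.

**Lemma B.** For all integers $m$ and $k$,

$$
[\mathcal E_m,p_k]=s_k\,\mathcal E_{m+k},\tag{2}
$$

$$
[\Delta,\mathcal E_m]=m\,\mathcal E_m'.\tag{3}
$$

*Proof.* For $k>0$, the product rule and Taylor's formula give

$$
p_{-k}V^+=V^+(p_{-k}+s_k),\qquad V^-p_k=(p_k+s_k)V^-.
$$

Hence $[V,p_k]=s_kV$ for all $k\in\mathbb Z$, which is (2). Use the same rules to move $\Delta$ to the middle of $\Delta V^+V^-$ and of $V^+V^-\Delta$. We get $[\Delta,V]=V^+RV^-$, where

$$
\begin{aligned}
2R={}&\sum_{i,j>0}\big(s_{i+j}\,p_ip_j+2s_i\,p_{i+j}p_{-j}+s_is_j\,p_{i+j}\big)\\
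-&\sum_{i,j>0}\big(s_{i+j}\,p_{-i}p_{-j}+2s_i\,p_jp_{-i-j}+s_is_j\,p_{-i-j}\big).
\end{aligned}
$$

In both $V$ and $V^+RV^-$, all derivatives stand to the right of all multiplications. We may therefore finish the calculation treating the $p_k$ as commuting symbols. Since $s_{-k}=-s_k$, we then have

$$
V=e^\phi,\qquad\phi=\sum_{k\ne0}\frac{s_k}kp_k,\qquad
R=\frac12\sum_{i,j\in\mathbb Z}s_{i+j}\,p_ip_j+\sum_{k>0}c_k(p_k-p_{-k}),
$$

where $c_k=\frac12\sum_{i=0}^{k-1}s_is_{k-i}$.

Let $\theta$ be the derivation with $\theta p_k=kp_k$. Then $\theta\phi=\sum_ks_kp_k$ and $\phi'=\sum_k\cosh(kt/2)\,p_k$. By the addition formula for $\sinh$, the quadratic part of $R$ is $(\theta\phi)\phi'$. For the linear part, put $x=e^{t/2}$ and sum a geometric progression:

$$
c_k=\frac12\sum_{i=0}^{k-1}\big(x^k+x^{-k}-x^{k-2i}-x^{2i-k}\big)
=k\,\frac{x^k+x^{-k}}2-\frac{x+x^{-1}}2\cdot\frac{s_k}{s_1}
=s_k'-\frac{s_1'}{s_1}s_k .
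$$

The last expression is odd in $k$. Therefore

$$
R=(\theta\phi)\phi'+(\theta\phi)'-\frac{s_1'}{s_1}\,\theta\phi,
\qquad\text{that is,}\qquad
\frac{Re^\phi}{s_1}=\Big(\frac{\theta e^\phi}{s_1}\Big)'.
$$

The component of degree $m$ of this identity is (3). ∎

### Conclusion

The power series $U=(V_0-1)/s_1^2$ satisfies the three conditions of Lemma A.

- (a) holds because $V_0\cdot1=1$.
- (b) is (3) with $m=0$.
- (c) is (3) with $m=1$, because $[U,p_1]=\mathcal E_1$ by (2), and $\mathcal E_1(0)=p_1$.

Hence $U=T$. Since $s_1^2=(q-1)(1-q^{-1})$, Theorem 1 is proved. ∎

*Centrality.* For completeness, here is the standard proof of the fact presupposed by the statement. The element $\xi_i=K_i-K_{i-1}$ commutes with $S_{i-1}$. So the $\xi_i$ commute with each other, and $\tau=(i,i+1)$ commutes with $\xi_l$ for $l\ne i,i+1$. The relations $\tau\xi_i=\xi_{i+1}\tau-1$ and $\tau\xi_{i+1}=\xi_i\tau+1$ show that $\tau$ commutes with $\xi_i+\xi_{i+1}$ and $\xi_i\xi_{i+1}$. It therefore commutes with every symmetric polynomial in $\xi_1,\dots,\xi_n$.

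## 3. Consequences

### The action of $\mathcal W_{1+\infty}$

The Lie algebra $\mathcal W_{1+\infty}$ is the central extension of the Lie algebra of differential operators on the circle. A representation of central charge 1 is a family of operator-valued power series $W_k(t)$, $k\in\mathbb Z$, satisfying the defining relations [KR, (2.2.2)]

$$
[W_k(t),W_l(u)]=(e^{lt}-e^{ku})\Big(W_{k+l}(t+u)+\frac{\delta_{k,-l}}{1-e^{t+u}}\Big).\tag{4}
$$

Its image is spanned by the identity and the coefficients of the $W_k$.

**Corollary 2** ([LT, Proposition 3.4]). The series $W_k=(\Gamma_k-\delta_{k,0})/(1-q)$ satisfy (4). The image of this representation is the Lie algebra generated by the commutators $[D_j,p_m]$ with $j\ge1$ and $m\ne0$.

*Proof of the relations.* By (3) and Taylor's formula,

$$
e^{y\Delta}\mathcal E_m(v)e^{-y\Delta}=\mathcal E_m(v+my).
$$

For $b\neq0$, identity (2) reads $[\mathcal E_a(v),\mathcal E_b(0)]=2\sinh(bv/2)\,\mathcal E_{a+b}(v)$. Conjugate it by $e^{y\Delta}$, then put $y=u/b$ and $v=t-au/b$. This gives

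$$
[\mathcal E_a(t),\mathcal E_b(u)]=2\sinh\Big(\frac{bt-au}2\Big)\,\mathcal E_{a+b}(t+u).\tag{5}
$$

The only pole is the scalar one in $\mathcal E_0=1/s_1+s_1T$. It drops out of commutators, and on the right it is cancelled by the $\sinh$ factor.

By antisymmetry, (5) also holds when $a\ne0$. For $a=b=0$ it holds because the $D_j$ commute. Substituting

$$
W_k(t)+\frac{\delta_{k,0}}{1-e^t}=-e^{-(k+1)t/2}\,\mathcal E_{-k}(t)
$$

turns (5) into (4).

*Proof of generation.* The image is spanned by the identity, the $D_j$ with $j\ge0$, and the coefficients of the $\mathcal E_m$ with $m\ne0$. By Theorem 1 and (2),

$$
[T,p_m]=\frac{s_m}{s_1}\,\mathcal E_m,\qquad[p_{-1},\mathcal E_1]=1+s_1^2\,T.\tag{6}
$$

For $m\ne0$, the series $s_m/s_1=m+O(t^2)$ is invertible. So the commutators $[D_j,p_m]$ with $j\ge0$ generate exactly the image.

It remains to obtain $[D_0,p_m]=mp_m$ from those with $j\ge1$. For $m\neq0$, write $\mathcal E_m=p_m+tL_m+t^2N_m+\cdots$. Comparing coefficients in (6), and in (5) with $a=b=1$, gives

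$$
[D_1,p_m]=mL_m,\quad[D_2,p_1]=2N_1,\quad[D_2,p_2]=4N_2+\tfrac12p_2,\quad[N_1,L_1]=N_2-\tfrac18p_2 .
$$

Hence $p_2=[D_2,p_2]-4[N_1,L_1]$ is generated. Finally, (2) gives $2p_m=[L_{m-2},p_2]$ for $m\ne0,2$. ∎

### Normalised conjugacy classes

For a partition $\kappa$ of $k$, let $a_{\kappa;n}$ be the central element with

$$
\mathrm{ch}_n(a_{\kappa;n})=n(n-1)\cdots(n-k+1)\,p_\kappa\,p_1^{n-k},
$$

taken to be zero if $n<k$. Let $M_\kappa$ be the operator that multiplies by $a_{\kappa;n}$ for all $n$.

**Corollary 3** ([KO]; [LT, §§4 and 6]). The $M_\kappa$ form a basis of the unital algebra generated by $D_0,D_1,\dots$. In particular, they lie in the image of the enveloping algebra of $\mathcal W_{1+\infty}$. Products of Jucys–Murphy power sums expand in the $a_{\kappa;n}$ with coefficients independent of $n$.

*Proof.* An operator that multiplies by central elements $g_n$ is determined by its value $\sum_n\mathrm{ch}_n(g_n)/n!$ on the series $e^{p_1}$. For $M_\kappa$ this value is $p_\kappa e^{p_1}$, so the $M_\kappa$ are linearly independent.

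By Theorem 1, $D_j$ is a combination of degree-zero monomials in the $p_k$, with derivatives on the right. Each monomial has at most $j+2$ factors, because $s_k=O(t)$. We have $D_j(fe^{p_1})=(\widetilde D_jf)e^{p_1}$, where $\widetilde D_j$ is obtained by substituting $p_{-1}+1$ for $p_{-1}$.

After this substitution, a monomial with $r$ factors $p_{-1}$ raises degree by at most $r$. Here $r\le j+1$, with equality only for $p_{j+1}p_{-1}^{j+1}$. The coefficient of that monomial in $D_j$ is

$$
j!\,[t^j]\,\frac{s_{j+1}\,s_1^{\,j-1}}{(j+1)\,(j+1)!}=\frac1{j+1}.
$$

Thus $(j+1)\widetilde D_jf$ equals $p_{j+1}f$ plus terms of lower degree. Iterating from $f=1$ gives

$$
\prod_i\big(\kappa_iD_{\kappa_i-1}\big)\in M_\kappa+\operatorname{span}\{M_\nu:|\nu|<|\kappa|\}.
$$

This system is unitriangular, so the monomials in the $D_j$ and the $M_\kappa$ have the same span. ∎
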